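\documentclass[reqno,12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{esint,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cw}{\mathscr{C}^{\omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\calclayout

\begin{document}

\title[Lyapunov domains and Riesz transforms]
{A short proof of the characterization of Lyapunov domains by Riesz transforms}
\author{Claude}
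\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'in, Martell, Mitrea, and Mitrea have shown that an Ahlfors regular domain with compact boundary is of class $\mathscr{C}^{1,\omega}$ exactly when the Riesz transforms of the function $1$ lie in the generalized H\"older space $\Cw$, and have given four further equivalent conditions. We present a short real-variable proof of their whole theorem. The unit normal is recovered from the divergence and curl of one vector field, without Clifford algebras, the $T(1)$ theorem, or the Nazarov--Tolsa--Volberg theorem. The bound $C^\ell 2^{\ell^2}$ for generalized Riesz transforms of degree $\ell$ is improved to $C\ell^{(n+3)/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main result}\label{sec:intro}

The purpose of this note is to give a simpler proof of \cite[Theorem~1.1]{MMMM}, which recognizes Lyapunov domains from the singular integrals on their boundaries. Throughout, $n\geq2$ and $\Omega\subset\R^n$ is an Ahlfors regular domain with compact boundary. We write $\sigma:=\HH\lfloor\dO$ for its surface measure and $\nu$ for its measure theoretic outward unit normal, and we put
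\[
\Omega_+:=\Omega,\qquad \Omega_-:=\R^n\setminus\overline\Omega,\qquad D:=\diam(\dO)>0.
\]
The terminology is recalled in \S\ref{sec:growth} and \S\ref{sec:gmt}.

Let $K(z):=z/(\varpi_{n-1}|z|^n)$ be the Riesz kernel, where $\varpi_{n-1}$ is the area of $S^{n-1}$. The Riesz transform of $1$, which we treat as a vector, comes in three forms. The distributional one is the functional
\begin{equation}\label{eq:dist}
\langle R1,g\rangle:=\frac12\int_{\dO}\int_{\dO}K(x-y)\big(g(x)-g(y)\big)\,d\sigma(y)\,d\sigma(x),
\qquad g\in\Cw(\dO).
\end{equation}
The principal-value one is the limit, as $\varepsilon\to0^+$, of
\begin{equation}\label{eq:trunc}
R^\varepsilon1(x):=\int_{|x-y|>\varepsilon}K(x-y)\,d\sigma(y),\qquad x\in\dO.
\end{equation}
The boundary-to-domain one is the field
\begin{equation}\label{eq:u}
u(x):=\int_{\dO}K(x-y)\,d\sigma(y),\qquad x\in\Omega_+\cup\Omega_-.
\end{equation}
More generally, an odd homogeneous polynomial $P$ of degree $\ell\geq1$ gives rise to the kernel $k_P(z):=P(z)/|z|^{n-1+\ell}$ and to the operators
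\begin{align}
\mathbb{T}_\pm f(x)&:=\int_{\dO}k_P(x-y)f(y)\,d\sigma(y),&&x\in\Omega_\pm,\label{eq:TT}\\
Tf(x)&:=\lim_{\varepsilon\to0^+}\int_{|x-y|>\varepsilon}k_P(x-y)f(y)\,d\sigma(y),&&x\in\dO.\label{eq:T}
\end{align}
Functions on $\dO$ that agree $\sigma$-a.e.\ are identified.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$, $n\geq2$, be an Ahlfors regular domain with compact boundary. Let $\omega:(0,D)\to(0,\infty)$ be bounded and non-decreasing, with $\omega(0^+)=0$ and
\begin{equation}\label{eq:Z}
\int_0^t\omega(s)\frac{ds}{s}+t\int_t^D\omega(s)\frac{ds}{s^2}\leq C_\omega\,\omega(t),\qquad 0<t<D,
\end{equation}
for some finite $C_\omega$. Then the six conditions below are equivalent.
\begin{enumerate}[label={\rm(\alph*)},itemsep=3pt]
\item $\nu\in\Cw(\dO)$; equivalently, $\Omega$ is a $\mathscr{C}^{1,\omega}$-domain.
\item The functional \eqref{eq:dist} is given by integration against some $h\in\Cw(\dO)$.
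\item $\Omega$ is a {\rm UR} domain, and $R^\varepsilon1$ converges $\sigma$-a.e.\ to an element of $\Cw(\dO)$.
\item $\Omega$ is a {\rm UR} domain and, for every $P$ as above, the limit \eqref{eq:T} exists $\sigma$-a.e.\ for each $f\in\Cw(\dO)$ and defines a bounded operator on $\Cw(\dO)$.
\item $\Omega$ is a {\rm UR} domain, and $u|_{\Omega_\pm}\in\Cw(\Omega_\pm)$ for both signs.
\item $\Omega$ is a {\rm UR} domain and, for every $P$ as above, both operators $\mathbb{T}_\pm:\Cw(\dO)\to\Cw(\Omega_\pm)$ are bounded.
\end{enumerate}
When they hold, there is $C=C(n,\omega,\Omega)$ such that, for all $P$ and all $f\in\Cw(\dO)$,
\begin{equation}\label{eq:main}
\|\mathbb{T}_\pm f\|_{\Cw(\Omega_\pm)}+\|Tf\|_{\Cw(\dO)}
\leq C\,\ell^{(n+3)/2}\,\|P\|_{L^2(S^{n-1})}\|f\|_{\Cw(\dO)}.
\end{equation}
\end{theorem}

The case $\omega(t)=t^\alpha$ is due to D.~Mitrea, M.~Mitrea, and J.~Verdera \cite{MMV}, and the general case to J.J.~Mar\'in, J.M.~Martell, D.~Mitrea, and M.~Mitrea \cite{MMMM}. Both papers have $C^\ell2^{\ell^2}$ in place of $C\ell^{(n+3)/2}$; since $\ell\leq2^\ell$, their estimates follow from \eqref{eq:main}.

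In \cite{MMMM}, which follows the plan of \cite{MMV}, the implication (b)$\Rightarrow$(a) starts from the $T(1)$ theorem and the theorem of Nazarov, Tolsa, and Volberg \cite{NTV}. These give access to the $L^2$ theory of the Cauchy--Clifford operator $\mathbf{C}$, hence to the formula $\nu=-4\mathbf{C}(R1)$, to which a Plemelj--Privalov theorem is applied. The implication (a)$\Rightarrow$(f) is proved there by induction on $\ell$, again within Clifford analysis. None of these tools is needed below.

Our proof of (b)$\Rightarrow$(a) rests on the following observation. On a smooth boundary, the one-sided limits of $u$ are $h\mp\nu/2$. If $\chi=\pm1$ on $\Omega_\pm$, then the field $v:=\chi\,(u-h(x))$ has the same limit $-\nu(x)/2$ from both sides at the boundary point $x$. On a rough boundary, this absence of a jump survives in the form of two distributional identities,
\begin{equation}\label{eq:idea}
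\dv v=-2\,\nu\cdot(h-h(x))\,\sigma,\qquad \curl v=-2\,\nu\wedge(h-h(x))\,\sigma.
\end{equation}
Their right-hand sides are small near $x$ however irregular $\nu$ may be. Consequently $v$ is close to a constant near $x$, at the rate $\omega$, and that constant turns out to be $-\nu(x)/2$. For (a)$\Rightarrow$(f) we compare $\dO$ with its tangent plane, which handles all odd kernels at once.

Beyond textbook analysis and De Giorgi's structure theorem, we quote one result: G.~David's $L^2$ bound on uniformly rectifiable sets. It enters only in (c)$\Rightarrow$(b), where uniform rectifiability is a hypothesis and where \cite{MMMM} relies on it as well. The equivalence of (a), (b), (e), (f) does not depend on it (Remark~\ref{rem:noL2}).

Several ingredients have antecedents. The identities \eqref{eq:idea} are a distributional counterpart of the formula $\nu=-4\mathbf{C}(R1)$ of \cite{MMV}. They are derived by the mollification argument customary for divergence-measure fields \cite{CF,CTZ}, and exploited through a potential estimate of Morrey--Campanato type \cite{Cam}. The uniform bound in Lemma~\ref{lem:weak} is a Cotlar-type inequality; compare \cite[Lemma~7.1]{JN}. The jump of the gradient of a single layer potential was used to control the oscillation of $\nu$ in \cite{BH}. For $\omega(t)=t^\alpha$, Proposition~\ref{prop:domain} goes back to C.~Miranda \cite{Mir} (see also \cite[Theorem~4.17]{DLM}), and the method we use for it is classical. The formula in Lemma~\ref{lem:pv} is Plemelj's; for rectifiable sets see X.~Tolsa \cite{Tol}, who uses the same cancellation on the tangent plane. Lemma~\ref{lem:graph} is also known, cf.\ \cite[Theorem~2.19]{HMT}. All of these steps are proved here in the form required.

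We proceed as follows. Preliminaries occupy \S\ref{sec:growth} and \S\ref{sec:gmt}. Singular integrals are estimated in \S\ref{sec:sio}, the system \eqref{eq:idea} is studied in \S\ref{sec:divcurl}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}. The letters $C,c$ denote positive constants depending only on $n$, $\omega$, and $\Omega$, unless indicated otherwise.

\section{Growth functions and generalized H\"older spaces}\label{sec:growth}

Fix $\omega$ as in Theorem~\ref{thm:main}, and extend it by $\omega(t):=\omega(D^-)$ for $t\geq D$.

\begin{definition}
For a subset $E$ of a Euclidean space, $\Cw(E)$ consists of the scalar or vector-valued functions $f$ on $E$ for which
\[
\|f\|_{\Cw(E)}:=\sup_E|f|+\sup_{x\neq y\in E}\frac{|f(x)-f(y)|}{\omega(|x-y|)}<\infty.
\]
\end{definition}

We shall use \eqref{eq:Z} through the non-increasing function
\[
W(t):=\int_0^\infty\frac{\omega(s)}{(t+s)^2}\,ds,\qquad t>0.
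\]

\begin{lemma}\label{lem:omega}
For $0<r\leq D$ one has $r\leq C\omega(r)$ and
\begin{equation}\label{eq:W}
\int_0^rW(t)\,dt=\int_0^\infty\frac{r}{r+s}\,\omega(s)\frac{ds}{s}\leq C\omega(r).
\end{equation}
Moreover, $\omega(2r)\leq C\omega(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
For $r\leq D/2$, \eqref{eq:Z} gives $r\int_{D/2}^D\omega(s)s^{-2}\,ds\leq C_\omega\omega(r)$, so $r\leq C\omega(r)$. For $D/2<r\leq D$ the latter is clear by monotonicity. The equality in \eqref{eq:W} is Fubini's theorem. Since $r/(r+s)\leq\min\{1,r/s\}$, the integral is at most $C_\omega\omega(r)+r\omega(D)/D\leq C\omega(r)$ for $r<D$, and $r=D$ follows by passing to the limit. Keeping only $2r<s<4r$ in \eqref{eq:W} gives the last claim for $r\leq D$; for $r>D$ it is trivial.
\end{proof}

In particular, $\Cw(E)$ is an algebra containing the bounded Lipschitz functions, and Lipschitz changes of variable preserve membership in $\Cw$. Also, each $f\in\Cw(E)$ extends by continuity to $\overline E$, with comparable norm.

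\section{Geometric measure theory}\label{sec:gmt}

Let $\partial_*\Omega$ be the set of points at which both $\Omega$ and its complement have positive upper Lebesgue density.

\begin{definition}
A nonempty open set $\Omega\subsetneq\R^n$ is an \emph{Ahlfors regular domain} if $\sigma(\dO\setminus\partial_*\Omega)=0$, if $\sigma(B(x,r))\leq Cr^{n-1}$ for all $x\in\R^n$ and $r>0$, and if $\sigma(B(x,r))\geq cr^{n-1}$ for $x\in\dO$ and $0<r<2D$.

It is a \emph{{\rm UR} domain} if, in addition, there are $\theta,M>0$ such that for $x\in\dO$ and $0<r<2D$ the set $\dO\cap B(x,r)$ has a subset of measure at least $\theta r^{n-1}$ contained in an $M$-Lipschitz image of a ball of radius $r$ in $\R^{n-1}$.

It is a \emph{$\mathscr{C}^{1,\omega}$-domain} if, in a neighborhood of fixed size of each boundary point and up to a rigid motion, it is the region above the graph of a $\mathscr{C}^1$ function whose gradient is in $\Cw$.
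\end{definition}

Summing over dyadic annuli, we obtain for $x\in\R^n$ and $r>0$
\begin{equation}\label{eq:dyadic}
\int_{B(x,r)}\frac{d\sigma(y)}{|x-y|^{n-2}}\leq Cr,\qquad
\int_{\dO}\frac{d\sigma(y)}{(r+|x-y|)^n}\leq\frac Cr,
\end{equation}
and, for $0<r\leq D$,
\begin{equation}\label{eq:zyg}
\int_{\dO}\frac{r}{r+|x-y|}\,\frac{\omega(|x-y|)}{|x-y|^{n-1}}\,d\sigma(y)\leq C\omega(r).
\end{equation}
Indeed, the annulus $2^j\leq|x-y|<2^{j+1}$ contributes to \eqref{eq:zyg} at most $C\int_{2^{j+1}}^{2^{j+2}}\frac{r}{r+s}\omega(s)\frac{ds}{s}$, and \eqref{eq:W} applies. Taking $r=D$ shows that \eqref{eq:dist} converges absolutely.

The set $\dO$ is Lebesgue-null. Put $\chi:=\pm1$ on $\Omega_\pm$. By the theorems of De Giorgi and Federer (\cite[Chapter~5]{EG}, \cite[Chapters~15--16]{Mag}), the reduced boundary $\partial^*\Omega$ has full $\sigma$-measure, and
\begin{equation}\label{eq:GG}
\nabla\chi=-2\nu\sigma\quad\text{in the sense of distributions}.
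\end{equation}
Furthermore, for each $x\in\partial^*\Omega$ the following hold as $r\to0^+$:
\begin{enumerate}[label=(G\arabic*)]
\item $r^{1-n}\int_{B(x,r)}|\nu-\nu(x)|\,d\sigma\to0$;
\item $(\Omega-x)/r$ converges locally in measure to the half-space $\{z:z\cdot\nu(x)<0\}$;
\item the measures $\sigma_{x,r}(A):=r^{1-n}\sigma(x+rA)$ converge to $\HH\lfloor\nu(x)^\perp$ when tested against compactly supported continuous functions.
\end{enumerate}
Lower Ahlfors regularity makes $\partial^*\Omega$ dense in $\dO$. Hence (G2) gives $\overline{\Omega_\pm}=\Omega_\pm\cup\dO$.

Fix a radial function $0\leq\phi\in\mathscr{C}_c^\infty(B(0,1))$ of integral $1$ which is positive on $\overline{B(0,1/2)}$. Set $\phi_r(z):=r^{-n}\phi(z/r)$ and $\psi_{x,r}(y):=\phi((y-x)/r)$. By (G2),
\begin{equation}\label{eq:half}
\lim_{r\to0^+}(\phi_r*\chi)(x)=0,\qquad x\in\partial^*\Omega.
\end{equation}
For $x\in\dO$ and $0<r<D$ we have
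\begin{equation}\label{eq:bump}
\supp\psi_{x,r}\subset B(x,r),\qquad|\nabla\psi_{x,r}|\leq C/r,\qquad\int\psi_{x,r}\,d\sigma\geq cr^{n-1}.
\end{equation}

\begin{lemma}\label{lem:graph}
Suppose $\nu\in\Cw(\dO)$. There is $\rho\in(0,D/4)$ such that each point of $\dO$ is the origin of an orthonormal coordinate system $(z',z_n)$ in which
\begin{equation}\label{eq:graph}
\Omega_\pm\cap B(0,3\rho)=\{z\in B(0,3\rho):\pm(z_n-\varphi(z'))>0\},
\end{equation}
for some $\varphi\in\mathscr{C}^1_c(\R^{n-1})$ with $|\nabla\varphi|\leq1$ and $\|\nabla\varphi\|_{\Cw(\R^{n-1})}\leq C$. In particular, $\Omega$ is a $\mathscr{C}^{1,\omega}$-domain and a {\rm UR} domain.
\end{lemma}

\begin{proof}
Arrange that $\nu(0)=-e_n$. Choose $B=B(0,r_0)$, with $r_0$ independent of the point, so that $|\nu+e_n|\leq1/2$ on $B\cap\dO$. Let $\Gamma:=\{e:e_n>|e'|\}$. For $e\in\Gamma$, \eqref{eq:GG} gives $\partial_e\chi\geq0$ in $B$. Mollifying, we get $\chi(p)\leq\chi(q)$ whenever $p,q\in B\setminus\dO$ and $q-p\in\Gamma$.

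Any $x\in B\cap\dO$ is a limit of points of $\Omega_+$. Thus the open set $(x+\Gamma)\cap B$ misses $\Omega_-$, hence also $\overline{\Omega_-}$, and so it lies in $\Omega_+$. Likewise $(x-\Gamma)\cap B\subset\Omega_-$. Taking $x=0$, we see that the vertical line over any $|y|<r_0/2$ meets $B\cap\dO$ at a point $(y,\varphi(y))$. Taking for $x$ these points, we see that $\varphi$ is $1$-Lipschitz and that \eqref{eq:graph} holds if $3\rho<r_0/2$.

Almost everywhere on this graph,
\begin{equation}\label{eq:normal}
\nu=(\nabla\varphi,-1)/\sqrt{1+|\nabla\varphi|^2}.
\end{equation}
So $\nabla\varphi=-\nu'/\nu_n$ is in $\Cw$, and $\varphi$ is $\mathscr{C}^1$ with $\varphi(0)=0$, $\nabla\varphi(0)=0$. Now multiply $\varphi$ by $\eta(y/\rho)$, where $\eta\in\mathscr{C}^\infty_c(\{|y|<4\})$ equals $1$ for $|y|\leq3$. The new gradient is bounded by $C\omega(4\rho)$, which is at most $1$ for small $\rho$. Finally, the graph over $\{|y|<\min\{r,\rho\}/2\}$ is the piece of $\dO\cap B(0,r)$ required in the definition of a UR domain.
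\end{proof}

Conversely, by \eqref{eq:normal} and compactness, a $\mathscr{C}^{1,\omega}$-domain has $\nu\in\Cw(\dO)$. Thus the two formulations of (a) agree.

\section{Singular integrals on generalized H\"older spaces}\label{sec:sio}

In this section $k\in\mathscr{C}^2(\R^n\setminus\{0\})$ is odd and positive homogeneous of degree $1-n$, and
\[
\|k\|:=\sup_{S^{n-1}}\big(|k|+|\nabla k|+|\nabla^2k|\big).
\]
For $f\in\Cw(\dO)$ we consider $U:=k*(f\sigma)\in L^1_{\rm loc}(\R^n)$.

\begin{lemma}\label{lem:flat}
If $\Pi$ is a hyperplane through the origin and $e\notin\Pi$, then $\int_\Pi(\nabla k)(w+e)\,d\HH(w)=0$.
\end{lemma}

\begin{proof}
The integral converges absolutely. Derivatives in directions parallel to $\Pi$ integrate to zero, since $k$ vanishes at infinity. Euler's identity $z\cdot\nabla k(z)=(1-n)k(z)$ can be written as
\[
e\cdot(\nabla k)(w+e)=-\dv_\Pi\big(w\,k(w+e)\big),\qquad w\in\Pi.
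\]
The integral of this over $\Pi\cap B(0,M)$ is $-\int_{\Pi\cap S^{n-1}}k(\xi+e/M)\,d\mathcal{H}^{n-2}(\xi)$. It tends to $0$ as $M\to\infty$, because $k$ is odd.
\end{proof}

\begin{proposition}\label{prop:domain}
If $\nu\in\Cw(\dO)$, then $\|U\|_{\Cw(\Omega_\pm)}\leq C\|k\|\,\|f\|_{\Cw(\dO)}$.
\end{proposition}

\begin{proof}
Using a fixed smooth partition of unity and normalizing, we may assume that $\|k\|\leq1$, $\|f\|_{\Cw(\dO)}\leq1$, and $\supp f\subset B(0,\rho)$ in the coordinates of Lemma~\ref{lem:graph}. Then
\[
U(z)=\int_{\R^{n-1}}k\big(z'-y,z_n-\varphi(y)\big)g(y)\,dy,
\]
where $g(y):=f(y,\varphi(y))\sqrt{1+|\nabla\varphi(y)|^2}$ if $(y,\varphi(y))\in B(0,3\rho)$, and $g(y):=0$ otherwise. Note that $\|g\|_{\Cw(\R^{n-1})}\leq C$.

Let $z=(y,\varphi(y)+t)$ with $t\neq0$. By Lemma~\ref{lem:flat},
\begin{align*}
\nabla U(z)=\int_{\R^{n-1}}\Big[&(\nabla k)\big(w,t+\varphi(y)-\varphi(y-w)\big)\,g(y-w)\\
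&-(\nabla k)\big(w,t+\nabla\varphi(y)\cdot w\big)\,g(y)\Big]\,dw.
\end{align*}
The two arguments of $\nabla k$ differ by at most $C|w|\omega(|w|)$. Each point of the segment between them has the form $(w,t+s)$ with $|s|\leq|w|$, so its length is at least $(|t|+|w|)/3$. The Mean Value Theorem and the regularity of $g$ therefore give
\[
|\nabla U(z)|\leq C\int_{\R^{n-1}}\frac{\omega(|w|)}{(|t|+|w|)^n}\,dw\leq CW(|t|).
\]

Let $p,q$ lie above the graph of $\varphi$, with $0<r:=|p-q|\leq D$. Join them by the polygonal path through $p+3re_n$ and $q+3re_n$. On its middle segment the height $t$ is at least $r$. Since $W$ is non-increasing, \eqref{eq:W} yields
\begin{equation}\label{eq:side}
|U(p)-U(q)|\leq C\int_0^{3r}W(t)\,dt+CrW(r)\leq C\int_0^rW(t)\,dt\leq C\omega(r).
\end{equation}
The same holds below the graph.

Outside $B(0,2\rho)$ we have $|U|+|\nabla U|\leq C$. A point of $B(0,2\rho)\setminus\dO$ leaves this ball when moved vertically away from the graph by $4\rho$, so \eqref{eq:side} shows that $|U|\leq C$ on $\R^n\setminus\dO$. It remains to consider $p,q$ both in $\Omega_+$, or both in $\Omega_-$, with $|p-q|<\rho/2$. If both are in $B(0,3\rho)$, then \eqref{eq:side} applies. Otherwise the segment $[p,q]$ avoids $B(0,2\rho)$, and $|U(p)-U(q)|\leq C|p-q|\leq C\omega(|p-q|)$.
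\end{proof}

The next lemma passes from the domain to the boundary. It assumes no regularity of $\nu$.

\begin{lemma}\label{lem:pv}
Suppose $U|_{\Omega_\pm}\in\Cw(\Omega_\pm)$ for both signs, and let $U_\pm\in\Cw(\dO)$ be the boundary values. Then, for every $x\in\partial^*\Omega$,
\[
\lim_{r\to0^+}\int_{|x-y|>r}k(x-y)f(y)\,d\sigma(y)=\lim_{r\to0^+}(\phi_r*U)(x)=\frac{U_+(x)+U_-(x)}2.
\]
\end{lemma}

\begin{proof}
The second equality follows from \eqref{eq:half}. For the first, let $G:=\phi*k-k\mathbf{1}_{\{|z|>1\}}$. This function is odd, bounded, continuous off $S^{n-1}$, and $O(|z|^{-n})$ at infinity. By homogeneity,
\[
(\phi_r*U)(x)-\int_{|x-y|>r}k(x-y)f(y)\,d\sigma(y)=\int G(-z)f(x+rz)\,d\sigma_{x,r}(z).
\]
By \eqref{eq:dyadic}, the region $|z|>M$ contributes $O(1/M)$, uniformly in $r$. Spheres are null for $\HH\lfloor\nu(x)^\perp$, so by (G3) the contribution of $|z|\leq M$ tends to
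\[
f(x)\int_{\nu(x)^\perp\cap B(0,M)}G(-z)\,d\HH(z)=0.
\]
Now let $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:poly}
If $P$ is an odd homogeneous polynomial of degree $\ell$, then $\|k_P\|\leq C\ell^{(n+3)/2}\|P\|_{L^2(S^{n-1})}$.
\end{lemma}

\begin{proof}
Let $m:=\max_{S^{n-1}}|P|$. On a great circle, $P$ is a trigonometric polynomial of degree at most $\ell$. By Bernstein's inequality \cite[Chapter~X]{Zyg}, its derivative along the circle is at most $\ell m$ in modulus. The radial derivative is $\ell P$, so $|\nabla P|\leq C\ell m$ on $S^{n-1}$. The same argument applied to each $\partial_jP$ gives $|\nabla^2P|\leq C\ell^2m$ there. Hence $\|k_P\|\leq C\ell^2m$. Bernstein's inequality also gives $|P|\geq m/2$ on a spherical cap of radius $1/(2\ell)$, whence $m\leq C\ell^{(n-1)/2}\|P\|_{L^2(S^{n-1})}$.
\end{proof}

\section{A div-curl system for the Riesz field}\label{sec:divcurl}

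We write $(\curl v)_{ij}:=\partial_iv_j-\partial_jv_i$ and $(a\wedge b)_{ij}:=a_ib_j-a_jb_i$. The kernel $K$ is the gradient of the fundamental solution of the Laplacian. Thus the field $u=K*\sigma\in L^1_{\rm loc}(\R^n)$, which vanishes at infinity, satisfies
\begin{equation}\label{eq:udc}
\dv u=\sigma,\qquad\curl u=0.
\end{equation}
Put $K^r:=\phi_r*K$ and $u^r:=\phi_r*u=K^r*\sigma$. The kernel $K^r$ is smooth and odd, and it equals $K$ outside $B(0,r)$ by the mean value property. By scaling,
\begin{equation}\label{eq:Kr}
|K^r(z)|\leq C(r+|z|)^{1-n},\qquad|\nabla K^r(z)|\leq C(r+|z|)^{-n}.
\end{equation}
Since $K^r$ is odd, every $g\in\Cw(\dO)$ satisfies
\begin{equation}\label{eq:sym}
\int u^rg\,d\sigma=\frac12\iint K^r(y-z)\big(g(y)-g(z)\big)\,d\sigma(y)\,d\sigma(z).
\end{equation}

\begin{lemma}\label{lem:weak}
If {\rm(b)} holds, then $u^r\to h$ weak-$*$ in $L^\infty(\dO,\sigma)$ as $r\to0^+$.
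\end{lemma}

\begin{proof}
Let $g$ be Lipschitz, and subtract \eqref{eq:sym} from \eqref{eq:dist}. The resulting integrand is bounded by $C\Lip(g)|y-z|^{2-n}$. It vanishes unless $|y-z|<r$ and one of $y,z$ lies in $\supp g$. By \eqref{eq:dyadic},
\begin{equation}\label{eq:test}
\Big|\int(h-u^r)g\,d\sigma\Big|\leq Cr\Lip(g)\,\sigma(\supp g).
\end{equation}
Take $g=\psi_{x,r}$ with $x\in\dO$ and $0<r<D$. By \eqref{eq:bump}, the average of $u^r$ with respect to $\psi_{x,r}\sigma$ has length at most $\sup|h|+C$. This average is within $C$ of $u^r(x)$, because $|\nabla u^r|\leq C/r$ by \eqref{eq:Kr} and \eqref{eq:dyadic}. So the functions $u^r$, $0<r<D$, are uniformly bounded on $\dO$. Since Lipschitz functions are dense in $L^1(\dO,\sigma)$, the claim follows from \eqref{eq:test}.
\end{proof}

\begin{lemma}\label{lem:product}
If {\rm(b)} holds and $b\in\R^n$, then the field $v:=\chi\,(u-b)$ satisfies
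\[
\dv v=-2\,\nu\cdot(h-b)\,\sigma,\qquad\curl v=-2\,\nu\wedge(h-b)\,\sigma.
\]
\end{lemma}

\begin{proof}
Since $u^r$ is smooth, \eqref{eq:GG} and \eqref{eq:udc} show that $v^r:=\chi\,(u^r-b)$ satisfies
\[
\dv v^r=-2\,\nu\cdot(u^r-b)\,\sigma+\chi\,(\phi_r*\sigma),\qquad\curl v^r=-2\,\nu\wedge(u^r-b)\,\sigma.
\]
Let $r\to0^+$. Then $v^r\to v$ in $L^1_{\rm loc}(\R^n)$, and Lemma~\ref{lem:weak} takes care of the terms containing $\nu$. The remaining term tends to zero: for $\eta\in\mathscr{C}_c^\infty(\R^n)$,
\[
\int_{\R^n}\eta\,\chi\,(\phi_r*\sigma)\,dz=\int_{\dO}\phi_r*(\eta\chi)\,d\sigma\longrightarrow0
\]
by \eqref{eq:half} and bounded convergence.
\end{proof}

\begin{lemma}\label{lem:camp}
Let $x\in\dO$, and let $v\in L^1_{\rm loc}(\R^n,\R^n)$ be bounded near infinity. Suppose that $\dv v$ and every entry of $\curl v$ have the form $m\sigma$ with $|m(y)|\leq A\,\omega(|x-y|)$. Then there is $a\in\R^n$ such that
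\[
\fint_{B(x,r)}|v-a|\,dz\leq CA\,\omega(r),\qquad0<r\leq D.
\]
\end{lemma}

\begin{proof}
We have $\Delta v_j=\partial_j\dv v+\sum_i\partial_i(\curl v)_{ij}$. Therefore
\[
v_j-K_j*\dv v-\sum_iK_i*(\curl v)_{ij}
\]
is harmonic in $\R^n$ and bounded near infinity, hence constant. So it suffices to estimate a single potential $V=K_i*(m\sigma)$. The integral defining $V(x)$ converges absolutely, by \eqref{eq:zyg} with $r=D$. Moreover,
\[
\fint_{B(x,r)}|K(z-y)-K(x-y)|\,dz\leq\frac{Cr}{(r+|x-y|)\,|x-y|^{n-1}}.
\]
This follows from the Mean Value Theorem if $|x-y|\geq2r$, and by estimating the two terms separately otherwise. Integrating against $|m|\,d\sigma$ and using \eqref{eq:zyg}, we obtain $\fint_{B(x,r)}|V-V(x)|\,dz\leq CA\omega(r)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\underline{\it Proof of {\rm(a)}$\Rightarrow${\rm(f)}}.
Lemma~\ref{lem:graph} shows that $\Omega$ is a UR domain. Proposition~\ref{prop:domain} and Lemma~\ref{lem:poly} give the bound for $\mathbb{T}_\pm$ in \eqref{eq:main}.

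\medskip
\noindent\underline{\it Proof of {\rm(f)}$\Rightarrow${\rm(d)} and {\rm(e)}$\Rightarrow${\rm(c)}}.
Both follow from Lemma~\ref{lem:pv}: the principal value exists $\sigma$-a.e.\ and equals the mean of the two boundary values. In particular,
\[
\|Tf\|_{\Cw(\dO)}\leq C\big(\|\mathbb{T}_+f\|_{\Cw(\Omega_+)}+\|\mathbb{T}_-f\|_{\Cw(\Omega_-)}\big),
\]
which completes the proof of \eqref{eq:main} under assumption (a).

\medskip
\noindent\underline{\it Proof of {\rm(f)}$\Rightarrow${\rm(e)} and {\rm(d)}$\Rightarrow${\rm(c)}}.
Take $P(z)=z_j/\varpi_{n-1}$ for $1\leq j\leq n$, and $f=1$.

\medskip
\noindent\underline{\it Proof of {\rm(c)}$\Rightarrow${\rm(b)}}.
David's theorem states that on the boundary of a UR domain the truncated Riesz transforms are bounded on $L^2(\dO,\sigma)$, uniformly in the truncation (\cite{Dav,DS}; see also \cite[Theorem~5.10.3]{GHA}). Thus the family $R^\varepsilon1$ is bounded in $L^2(\dO,\sigma)$. As $\sigma$ is finite, this family converges in $L^1(\dO,\sigma)$ to its pointwise limit $h\in\Cw(\dO)$. For $g\in\Cw(\dO)$, the oddness of $K$ gives
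\[
\int(R^\varepsilon1)\,g\,d\sigma=\frac12\iint_{|x-y|>\varepsilon}K(x-y)\big(g(x)-g(y)\big)\,d\sigma(y)\,d\sigma(x).
\]
Letting $\varepsilon\to0^+$ yields $\int hg\,d\sigma=\langle R1,g\rangle$.

\medskip
\noindent\underline{\it Proof of {\rm(b)}$\Rightarrow${\rm(a)}}.
For $x\in\dO$ set $v_x:=\chi\,(u-h(x))$. By Lemma~\ref{lem:product}, this field satisfies the hypotheses of Lemma~\ref{lem:camp} with $A$ independent of $x$. Hence there are vectors $a(x)$ such that
\begin{equation}\label{eq:a}
\fint_{B(x,r)}|v_x-a(x)|\,dz\leq C\omega(r),\qquad x\in\dO,\quad0<r\leq D.
\end{equation}

We first check that $a\in\Cw(\dO)$. Let $x,y\in\dO$ with $r:=|x-y|>0$. Off $\dO$ we have
\[
|a(x)-a(y)|\leq|v_x-a(x)|+|v_y-a(y)|+|h(x)-h(y)|.
\]
Average this over $B(\frac{x+y}2,\frac r2)\subset B(x,r)\cap B(y,r)$. By \eqref{eq:a}, we get $|a(x)-a(y)|\leq C\omega(r)$.

Next we identify $a(x)$ for $x\in\partial^*\Omega$. The field
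\[
F:=\chi\,(v_x-a(x))=u-h(x)-\chi\,a(x)
\]
satisfies $\int_{B(x,r)}|F|\,dz\leq Cr^n\omega(r)$. By \eqref{eq:GG} and \eqref{eq:udc},
\[
\dv F=\big(1+2\,\nu\cdot a(x)\big)\sigma,\qquad\curl F=2\,\big(\nu\wedge a(x)\big)\sigma.
\]
Testing these identities against $\psi_{x,r}$ gives
\[
\Big|\int\big(1+2\,\nu\cdot a(x)\big)\psi_{x,r}\,d\sigma\Big|+\Big|\int\big(\nu\wedge a(x)\big)\psi_{x,r}\,d\sigma\Big|\leq Cr^{n-1}\omega(r).
\]
Divide by $\int\psi_{x,r}\,d\sigma\geq cr^{n-1}$ and let $r\to0^+$. By (G1),
\[
\nu(x)\cdot a(x)=-\tfrac12\quad\text{and}\quad\nu(x)\wedge a(x)=0.
\]
Since $|\nu(x)|=1$, this means that $\nu(x)=-2a(x)$. Thus $\nu$ agrees $\sigma$-a.e.\ with $-2a\in\Cw(\dO)$, and the proof of Theorem~\ref{thm:main} is complete.\qed

\begin{remark}\label{rem:noL2}
One can go from (e) to (b) without David's theorem. If $u|_{\Omega_\pm}\in\Cw(\Omega_\pm)$, then $u^r\to h:=(u_++u_-)/2$ boundedly and $\sigma$-a.e., by \eqref{eq:half}. In view of \eqref{eq:Kr}, dominated convergence in \eqref{eq:sym} gives $\int hg\,d\sigma=\langle R1,g\rangle$. Hence the cycle (a)$\Rightarrow$(f)$\Rightarrow$(e)$\Rightarrow$(b)$\Rightarrow$(a) uses no $L^2$ theory of singular integrals, and the UR requirement may be deleted from (e) and (f).
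\end{remark}

\end{document}
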